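\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A Short Proof of Erickson's Conjecture for Large $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For which $c$ and $m$ does every edge-coloring of an infinite complete graph with exactly $c$ colors have an infinite complete subgraph with exactly $m$ colors? Erickson conjectured that this never happens when $c>m\ge 3$, and Ran\dj elovi\'c proved the conjecture for all sufficiently large $m$. We give a short proof of this theorem. It uses only Bertrand's postulate, inclusion--exclusion, the pigeonhole principle and one union bound.
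\end{abstract}

\section{Introduction}

Consider an edge-coloring of the complete graph on $\mathbb N$. A set $X\subset\mathbb N$ is \emph{exactly $m$-colored} if precisely $m$ colors appear on the edges inside $X$, and we speak of an \emph{exact $c$-coloring} if $\mathbb N$ itself is exactly $c$-colored. For $c\ge m\ge 1$, write $P(c,m)$ for the statement that every exact $c$-coloring has an infinite exactly $m$-colored set. This is clear for $m=c$, and for $m=1$ it is Ramsey's theorem. Erickson \cite{E} proved it for $m=2$ and conjectured that it fails whenever $c>m\ge 3$. Stacey and Weidl \cite{SW} confirmed the conjecture for each fixed $m\ge 3$ and all sufficiently large $c$. Ran\dj elovi\'c \cite{R} then confirmed it for all sufficiently large $m$ and every $c>m$. The proof in \cite{R} uses the prime number theorem, two probabilistic lemmas (one of which needs Harris's inequality), and a separate coloring for an exceptional family of values of $m$.

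Our aim is a simpler proof of Ran\dj elovi\'c's theorem. The only result we quote in the proof is the following; see \cite[Theorem 418]{HW}.

\begin{thm}\label{bertrand}
(Bertrand's Postulate) For every real $x\ge 1$ there is a prime $p$ with $x<p\le 2x$. In particular, the $j$th prime is at most $2^j$.
\end{thm}

As in \cite{R}, we treat small and large values of $c/m$ separately. Throughout the paper $L=10^{13}$.

\begin{thm}\label{lowc}
If $m$ is sufficiently large and $m<c\le Lm$, then $P(c,m)$ is false.
\end{thm}

\begin{thm}\label{largec}
If $m\ge 31$ and $c\ge Lm$, then $P(c,m)$ is false.
\end{thm}

Together they give the main theorem of \cite{R}.

\begin{thm}\label{mainthm}
There is an $m_0$ such that $P(c,m)$ is false whenever $c>m\ge m_0$.
\end{thm}

The outlines of both colorings come from earlier work. For Theorem \ref{lowc} we use Ran\dj elovi\'c's idea of supplementing a rainbow complete bipartite graph with a few colors that no large set can avoid. (Rainbow complete bipartite graphs were used for a related question by Narayanan \cite{N}.) For Theorem \ref{largec} we use the parity argument of Stacey and Weidl, in the form given in \cite{R}. The simplification comes from four changes.
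\begin{itemize}
\item Legendre's sieve supplies the parameters of the bipartite graph. This removes the prime number theorem and all the estimates for products of primes and their squares.
\item The unavoidable colors are slopes in a finite plane, so the first coloring needs no randomness. Coloring by parallel classes is a standard device; see for instance Erd\H{o}s and Gy\'arf\'as \cite{EG}.
\item The $4$-sets in the second coloring are chosen one at a time. One union bound then replaces the inequalities of Chebyshev, Markov and Harris, as well as a deletion step.
\item The parity argument is arranged to cover every $m\ge 31$, so no third coloring is needed.
\end{itemize}

Sections 2 and 3 contain the proofs of Theorems \ref{lowc} and \ref{largec}, and Section 4 concludes. We write $[n]=\{1,\ldots,n\}$.

\section{Proof of Theorem \ref{lowc}}

We will write $c=ab+d$ with $a$ and $d$ small. Each edge of a copy of $K_{a,b}$ gets its own color, and the other $d$ colors are placed so that an infinite exactly $m$-colored set has to contain them all. Such a set yields a factorization $m-d=xy$ with $x\le a$ and $y\le b$. The following lemma lets us choose the parameters so that there is no such factorization.

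\begin{lem}\label{sieve}
Let $m$ be sufficiently large and let $c>m$. Then there are positive integers $a,b,d$ such that
\[
c=ab+d,\qquad 2L<a\le c^{1/4},\qquad d\le c^{1/4},
\]
and $m-d$ has no prime factor less than or equal to $a$.
\end{lem}

\begin{proof}
Let $a$ be the least prime greater than $2L$ that does not divide $c-m$, and let $t$ be the number of primes less than $a$. At least $t-2L$ of these primes exceed $2L$, and all that do divide $c-m$. Since $2L>8^5$, it follows that $8^{5(t-2L)}\le c$. Also $a\le 2^{t+1}$ by Theorem \ref{bertrand}. Putting $J=a2^t$, we obtain
\begin{equation}\label{small}
aJ\le 4\cdot 8^t\le 4\cdot 8^{2L}c^{1/5}\le c^{1/4}
\end{equation}
for large $m$.

Consider the $J$ integers $d\in[aJ]$ with $d\equiv c\pmod a$. None of them has $a\mid m-d$, because $a\nmid c-m$. If $g$ is a product of distinct primes less than $a$, then $g$ is coprime to $a$, so the number of these $d$ with $g\mid m-d$ differs from $J/g$ by less than $1$. There are $2^t$ such products $g$, including $g=1$. By inclusion--exclusion, the number of our integers $d$ for which $m-d$ has no prime factor less than $a$ is therefore greater than
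\[
J\prod_{\substack{p<a\\ p\text{ prime}}}\Bigl(1-\frac1p\Bigr)-2^t
\ \ge\ J\prod_{i=2}^{a}\Bigl(1-\frac1i\Bigr)-2^t
\ =\ \frac Ja-2^t\ =\ 0.
\]
Take any such $d$ and set $b=(c-d)/a$. The upper bounds on $a$ and $d$ follow from (\ref{small}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowc}]
Take $a,b,d$ from Lemma \ref{sieve}, and take a prime $q$ with $\sqrt c<q\le 2\sqrt c$. As $c\le Lm$ and $m$ is large, we have $aq+d\le 3c^{3/4}<m/2$. We also have $b<c/(2L)\le m/2$. Hence
\begin{equation}\label{sizes}
m-d>aq\qquad\text{and}\qquad m-d>b.
\end{equation}
Note that $d<q$ and $b<q^2$, and that $b>q$ because $ab=c-d>m-d>aq$.

Choose disjoint sets $V,W\subset\mathbb N$ with $|V|=a$ and $|W|=b$, and identify $W$ with any set of $b$ points of the plane $\mathbb F_q^2$. Color the edges as follows.
\begin{itemize}
\item The $ab$ edges between $V$ and $W$ get the colors $d+1,\ldots,d+ab$, one each.
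\item For $1\le i<d$, an edge inside $W$ gets color $i$ if the line through its ends has slope $i$.
\item Every other edge gets color $d$.
\end{itemize}

Let $X\subset\mathbb N$ be infinite, and put $x=|X\cap V|$ and $y=|X\cap W|$. Then $X$ contains color $d$ and exactly $xy$ of the colors greater than $d$. The plane is covered by $q$ lines of slope $i$, so if $y>q$ then two points of $X\cap W$ lie on one of these lines, and $X$ contains color $i$ for each $1\le i<d$. Thus $X$ has at most $xy+d$ colors, with equality when $y>q$. Taking $X=\mathbb N$ shows that we have an exact $c$-coloring.

Suppose that $X$ is exactly $m$-colored. By (\ref{sizes}) we have $ay\ge xy\ge m-d>aq$, so $y>q$ and therefore $xy=m-d$. Since $x\le a$ and $m-d$ has no prime factor up to $a$, we must have $x=1$. But then $y=m-d>b$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{largec}}

Here we start from a rainbow clique and reduce its number of colors by merging pairs of opposite edges inside some $4$-sets. Each $4$-set loses two colors at once, so the parity of the number of colors on a subset of the clique depends only on its size. Parity rules out one size, and a sparse choice of $4$-sets rules out all larger sizes. Up to constants, the lemma we need is \cite[Lemma 8]{R}, which is a variant of \cite[Lemma 4]{SW}. We give a shorter proof.

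\begin{lem}\label{foursets}
Let $s\ge 4$ and $n\ge 10^6s$ be integers. Then there are $4$-sets $Q_1,\ldots,Q_{2n}\subset[n]$, any two sharing at most one element, such that every $s$-subset of $[n]$ contains fewer than $2s/5$ of them.
\end{lem}

\begin{proof}
Choose the sets in turn, taking $Q_i$ uniformly at random among the $4$-sets that share at most one element with each of $Q_1,\ldots,Q_{i-1}$. The earlier sets cover fewer than $12n$ pairs, and each pair lies in a proportion $12/(n(n-1))$ of all $4$-sets. As $144/(n-1)<1/2$, at least half of all $4$-sets are available at every step. Put $\lambda=n/s$. Whatever the earlier choices were, $Q_i$ lies in a given $s$-set with probability at most $2\binom s4/\binom n4\le 2\lambda^{-4}$.

Let $t=\lceil 2s/5\rceil$, so that $s\le 5t/2$ and $2n/t\le 5\lambda$. By the union bound and the inequality $\binom uv\le(eu/v)^v$, the probability that some $s$-set contains at least $t$ of the $Q_i$ is at most
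\[
\binom ns\binom{2n}t\bigl(2\lambda^{-4}\bigr)^t
\le (e\lambda)^{5t/2}(5e\lambda)^t\bigl(2\lambda^{-4}\bigr)^t
=\biggl(\frac{10e^{7/2}}{\sqrt\lambda}\biggr)^{t}.
\]
This is less than $1$, since $10e^{7/2}<1000\le\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largec}]
Let $k$ be the positive integer with
\begin{equation}\label{level}
\binom{k-1}2+2<m\le\binom k2+2,
\end{equation}
and choose $\varepsilon\in\{1,2\}$ so that $\binom k2+\varepsilon-m$ is odd. Since $m\ge 31$ we have $k\ge 9$, and so $(k+1)^2<4\binom{k-1}2+8<4m$.

The numbers $\binom n2$ take each parity infinitely often. Let $n$ be the least positive integer for which $\binom n2+\varepsilon-c$ is non-negative and even, and call this even number $2r$. Then $n^2\ge 2(c-2)\ge Lm>10^{12}(k+1)^2$, so $n>10^6(k+1)$. As $\binom n2-\binom{n-4}2=4n-10$ is even, the minimality of $n$ gives $r<2n$. Let $Q_1,\ldots,Q_r$ be the first $r$ of the sets given by Lemma \ref{foursets} with $s=k+1$. No edge lies in two of them.

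For each $i\le r$, writing $Q_i=\{u,v,w,z\}$, use one new color on $uv$ and $wz$ and another on $uw$ and $vz$. Give each remaining edge inside $[n]$ a color of its own. Finally, use one new color on all edges with exactly one end in $[n]$. The edges with no end in $[n]$ all get this same color if $\varepsilon=1$, and all get one further color if $\varepsilon=2$.

For $S\subset[n]$ let $h(S)$ be the number of $i\le r$ with $Q_i\subset S$. Each of the two repeated colors of $Q_i$ occurs twice inside $S$ precisely when $Q_i\subset S$, so $S$ has $\binom{|S|}2-2h(S)$ colors. Now let $X\subset\mathbb N$ be infinite and put $S=X\cap[n]$. If $S$ is empty then $X$ has one color, and otherwise it has exactly
\[
\binom{|S|}2-2h(S)+\varepsilon
\]
colors. Taking $X=\mathbb N$ shows that we have an exact $c$-coloring.

If $|S|<k$, then $X$ has fewer than $m$ colors by (\ref{level}). If $|S|=k$, then the number of colors of $X$ differs from $m$ in parity. If $|S|>k$, take $S'\subset S$ of size $k+1$. Since $k\ge 9$, we have $2h(S')<4(k+1)/5\le k-1$. Hence the number of colors of $X$ is at least
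\[
\binom{k+1}2-2h(S')+1>\binom k2+2\ge m.
\]
So $X$ is never exactly $m$-colored.
\end{proof}

\section{Proof of Theorem \ref{mainthm} and Conclusion}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $m$ be sufficiently large and let $c>m$. Apply Theorem \ref{lowc} if $c\le Lm$, and Theorem \ref{largec} otherwise.
\end{proof}

Apart from the condition $m\ge 31$, the size of $m$ was used only in the last inequality of (\ref{small}) and in the bound $3c^{3/4}<m/2$. Both hold for $m\ge 2^{121L}$, so one may take $m_0=2^{121L}$. As observed in \cite{R}, Theorem \ref{mainthm} and the theorem of Stacey and Weidl leave only finitely many pairs $(c,m)$ undecided. We have chosen the constants for ease of checking, and the argument does not settle these remaining pairs.

\end{document}
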